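# Blocked edges and hard hexagons on Eulerian triangulations: exact solution and three-state Potts criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the hard hexagon model on random planar Eulerian triangulations, in which mutually excluding particles sit on the vertices of a three-colourable random lattice. We block the edges incident to the particles and code by mobiles what remains accessible from an origin. The resulting equations have an explicit algebraic solution. The counting exponent is 5/2, except on one explicit critical line where it is 11/5, the value for the three-state Potts model coupled to gravity.

## 1. Introduction

The hard hexagon model counts the independent sets of the triangular lattice. Baxter's solution [1] shows that dense configurations select one of three sublattices, through a transition with the exponents of the three-state Potts model. A generic random map has no sublattices. Bouttier, Di Francesco and Guitter [2] argued that crystallization reappears when the maps are given the colourability of the regular lattice. They confirmed this for two colours, where the transition is of Ising type, and later gave bijective derivations [3,4]. For three colours, the same principle predicts a Potts critical point for hard particles on the vertices of Eulerian triangulations.

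As far as we know, this case has remained unsolved. The two-colour models place particles on faces and reduce to chains of matrices. Here the matrix potential contains $\mathrm{tr}A^3$, $\mathrm{tr}B^3$ and every $\mathrm{tr}(AB)^k$, and it is not a chain. The closest results are the character expansion of the $ABAB$ model [5], and the enumeration of Eulerian triangulations with one alternating face [6], which amounts to a single particle. For the Potts model itself, the exponent was predicted in [7]. Algebraicity was proved in [8], and the exponent on triangulations in [9].

We treat three colours with the idea of [4]: matter blocks some edges, and the map is coded by the distances that avoid them. That coding requires every vertex to stay accessible from the origin. Hard hexagons violate this requirement, but the inaccessible regions can be summed exactly.

An *Eulerian triangulation* is a planar map with triangular faces, properly coloured in black and white. Multiple edges are allowed. A *configuration* is such a map with a root edge and a set of pairwise non-adjacent occupied vertices. An occupied vertex of valence $2k$ has weight $z\lambda^k$, so $z$ is conjugate to the number of particles and $\lambda$ to the area they cover. On the regular lattice, only the activity $z\lambda^3$ would matter. Let $Z_n$ be the total weight of configurations with $n$ vertices. We write $a\asymp b$ when $a/b$ stays between two positive constants. We prove the following for all $z,\lambda>0$.

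**(i)** The series $Z=\sum_n Z_ng^n$ is algebraic. It is given by eqs. (3.2), (3.4) and (3.5).

**(ii)** Let $g_c$ be its radius of convergence. Then
$$Z_n\asymp g_c^{-n}n^{-11/5}\ \text{ on }\Gamma,\qquad Z_n\asymp g_c^{-n}n^{-5/2}\ \text{ elsewhere},$$
where $\Gamma$ is the line parametrized, for $1<d<3$, by
$$\lambda=\frac{(5-d)(3+d)}{(5+d)(3-d)},\qquad z=\frac{(d-1)^4(d^3+4d^2+45d+90)}{(3-d)^2N(d)},\tag{1.1}$$
with $N(d)=d^5+6d^4+62d^3+108d^2-15d+30$. This line is the graph of a function $\lambda_c(z)>4/3$, defined for all $z>0$. The radius $g_c$ is analytic off $\Gamma$, and on $\Gamma$
$$g_c=\frac{2(3-d)^3N(d)}{d(3+d)^2(5-d)^4(5+d)}.\tag{1.2}$$

**(iii)** If $\lambda=1$ and bivalent vertices may not be occupied, the exponent is $11/5$ for a finite non-empty set of activities $z$, and $5/2$ for all others.

The predicted critical point therefore exists, with string exponent $\gamma=-1/5$. For instance $\lambda_c(1)\approx2.903$. The most naive model, with $\lambda=1$ and no restriction, has no transition at all.

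Section 2 derives the equations of the model. Sections 2.1 and 2.2 rephrase it in terms of oriented maps, section 2.3 sums the inaccessible regions, and section 2.4 counts the rest by mobiles. Section 3 solves the equations and proves (i). Section 4 follows the solution to its singularity and proves (ii) and (iii). Section 5 lists some remaining questions. Appendix A computes $\Gamma$, and appendix B passes from singularities to coefficients.

## 2. Coding hard hexagons with mobiles

### 2.1. Hard hexagons as oriented maps

Orient each edge so that its black face is on its right. Put $t=g$ and $u=zg$. An empty vertex then has weight $t$, and an occupied vertex of valence $2k$ has weight $u\lambda^k$.

Block all edges incident to the particles, and erase them together with the occupied vertices. The resulting *reduced map* is an oriented planar map with three kinds of faces:

- clockwise triangles, of weight 1;
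- anticlockwise triangles, of weight 1;
- *flowers*, which have $2k$ sides of alternating orientations and weight $u\lambda^k$.

The corners of a flower are alternately sources and sinks. Adding a central vertex to each flower inverts the construction, and every oriented map with such faces is obtained. Its vertices have colours in $\mathbb Z/3\mathbb Z$, increasing by one along each edge.

We also allow an outer face, of weight 1. Its contour is a word $w$, in which a side reads $\mathsf a$ if the outer face is on its right and $\mathsf b$ otherwise. Let $\langle w\rangle$ be the generating function of reduced maps with contour $w$, with $\langle\emptyset\rangle=t$. It is cyclically invariant. It vanishes unless the numbers of $\mathsf a$'s and $\mathsf b$'s agree modulo 3. Set
$$F_{i,j}=\langle(\mathsf{ab})^i\mathsf a^{3j}\rangle,\qquad W_i=F_{i,0},\qquad Y_j=F_{0,j}.$$

The series $T=Y_1$ counts configurations whose root black face has no particle. The series $S=u\sum_{k\ge1}\lambda^kW_k$ counts those whose root edge leaves a particle. Hence
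$$Z=T+3S.$$

### 2.2. Removing an edge

In the word $(\mathsf{ab})^{i+1}\mathsf a^{3j}$, remove the edge carrying the last $\mathsf b$. Its other side lies on a triangle, on a flower, or on the outer face. In the last case the map splits in two, and both words must obey the rule modulo 3. This gives
$$F_{i+1,j}=F_{i,j+1}+u\sum_{k\ge1}\lambda^kF_{i+k,j}+\sum_{l=0}^{j-1}Y_lF_{i,j-l}+\sum_{l=0}^{i}W_{i-l}F_{l,j}.$$
Let $F(x,y)=\sum F_{i,j}x^{-i}y^{-j}$, $W(x)=\sum W_ix^{-i}$ and $Y(y)=\sum Y_jy^{-j}$. With
$$\eta(x)=x-\frac{u\lambda x}{1-\lambda x}-W(x),\qquad h=y+Y(y),$$
the recursion becomes
$$\big(\eta(x)-h\big)\big(F(x,y)-h\big)=h^2-xy+\frac{u\lambda x}{1-\lambda x}\big(h-F(1/\lambda,y)\big).\tag{2.1}$$

Restoring the particles gives a triangulation with a boundary. If it has $n$ vertices, it has at most $3n$ edges. So there are exponentially many such objects, and $2i+3j\le6n$. Thus $F$ converges for small $g$ and $|x|,|y|\ge Cg^{1/3}$. Also $W=O(g)$ when $|x|$ is bounded below.

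### 2.3. The accessible cluster

Choose an origin in a reduced map, lying on the outer face if that face is a directed cycle. Its *cluster* is the submap induced by the vertices accessible from it along directed paths. We describe how a face of the cluster can be filled.

Cut along the contour of such a face. We get a polygon without chords. If it contains no inner vertex, it is a face of the reduced map.

Otherwise, every face touching the polygon has an inner vertex, which is inaccessible. A triangle is entirely accessible or entirely inaccessible, so all these faces are flowers. Consecutive ones share an edge, so all their sides go from one fixed colour $i$ to the colour $i+1$. The polygon is therefore alternating. The inner edges meeting it point towards it, and end at its sinks.

Now consider a connected component of the inner vertices. Each face adjacent to it from outside touches the polygon. Hence the component is a reduced map with contour $(\mathsf{ab})^k$, for some $k\ge0$. It is attached to the polygon by edges leaving its source corners.

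Contracting the components leaves disjoint stars, which cut the polygon into flowers. The incidences between stars and flowers form a plane tree. Add one leaf to a flower for each source of the polygon that it contains. This tree determines the filling. Indeed, walking around it, each corner of a star emits an edge to the sink lying between the previous leaf and the next one.

Let $u_k$ be the total weight of the fillings of an alternating $2k$-gon with a marked source, and set $U(s)=\sum_ku_ks^{k-1}$. Root the tree at the marked leaf. Each source corner of a flower carries a factor $\lambda$. A component with contour $(\mathsf{ab})^k$ has $k$ such corners of its own, and $k+1$ places for its non-root outgoing edges. Therefore
$$U=\frac{u\lambda}{1-\lambda s-\lambda\sum_{k\ge0}W_k\lambda^k(1-U)^{-k-1}},$$
that is,
$$\eta\Big(\frac{1-U(s)}{\lambda}\Big)=s\,\big(1-U(s)\big).\tag{2.2}$$
For small $g$, the implicit function theorem shows that $U$ converges in a fixed disc, where it is $O(u)$.

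Fillings do not affect accessibility. So the cluster is an arbitrary oriented map, accessible from its origin, made of triangles of weight 1 and alternating $2k$-gons of weight $u_k$.

### 2.4. Generating series

We use the following result [4, section 2]. Take a face-bicoloured planar map with an origin and some blocked edges. Assume that every vertex can be reached from the origin along oriented unblocked edges, and label it by the corresponding distance.

Such maps are in bijection with well-labelled mobiles. Faces become black or white nodes, whose corners carry the labels of the vertices of the face. The vertices other than the origin become labelled nodes. Labels are non-negative, and positive on labelled nodes. Turning around a node, they evolve as follows.

- Around a white node, an unblocked edge either lowers the label by one and carries a mobile rooted at a labelled node, or weakly raises it and carries a mobile rooted at a black node.
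- Around a black node, an unblocked edge either raises the label by one and carries nothing, or weakly lowers it and carries a mobile rooted at a white node.
- A blocked edge carries a mobile rooted at a node of the other colour, with no constraint on the change of label.

To put a cluster in this form, double each side $\mathsf b$ of an alternating face by a blocked edge of opposite direction. The face becomes a black $2k$-gon with every other side blocked, surrounded by $k$ white bivalent faces. Accessibility is unchanged.

Let $\mathbf P$ and $\mathbf Q$ be the transfer operators of an unblocked edge around a white and a black node. They act on labels $|i\rangle$, $i\ge0$. A blocked side of a black $2k$-gon leads to a bivalent white node, so it contributes $\mathbf P$ with no truncation. Entering a black or a white node through an unblocked edge thus gives, respectively,
$$\mathbf V=\mathbf Q^2+\sum_ku_k(\mathbf{PQ})^{k-1}\mathbf P,\qquad \bar{\mathbf V}=\mathbf P^2+\sum_ku_k(\mathbf{QP})^{k-1}\mathbf Q.$$
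The rules above say that:

- $\mathbf D=\mathbf P-\mathbf V$ strictly lowers labels, and $\mathbf P$ lowers them by at most one;
- $\bar{\mathbf D}=\mathbf Q-\bar{\mathbf V}$ strictly raises labels, and $\mathbf Q$ raises them by at most one;
- $\langle i+1|\mathbf Q|i\rangle=1$, while $R_i=\langle i-1|\mathbf P|i\rangle$ satisfies $R_i=t+R_i\langle i|\bar{\mathbf V}|i-1\rangle$ for $i\ge1$.

At each order in $g$, labels are lowered by a bounded amount, so all products are well defined. A directed outer contour through the origin belongs to the cluster and is a black face. Hence $Y_j=t\langle0|\mathbf Q^{3j}|0\rangle$.

We extract $Y$ by a commutator argument, which is known for maps without alternating faces [11]. Since $[\mathbf V,\mathbf Q]=[\mathbf P,\bar{\mathbf V}]$, we have $[\mathbf D,\mathbf Q]=[\mathbf P,\bar{\mathbf D}]$. The left side never raises labels and the right side never lowers them, so both are diagonal. The equation for $R_i$ gives the diagonal entries:
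$$[\mathbf D,\mathbf Q]=t\,|0\rangle\langle0|.$$
Put $y_j=t\langle0|\mathbf Q^j|0\rangle$, which vanishes unless 3 divides $j$. As $\mathbf D|0\rangle=0$, we get $\mathbf D\mathbf Q^n|0\rangle=\sum_{j<n}y_j\mathbf Q^{n-1-j}|0\rangle$. The vectors $\mathbf Q^l|0\rangle$ with $l\le i$ span the same space as $|0\rangle,\dots,|i\rangle$. It follows that
$$\mathbf D\mathbf Q^n-\sum_{j<n}y_j\mathbf Q^{n-1-j}\quad\text{strictly lowers labels, for every }n.\tag{2.3}$$

For large labels, $R_i$ tends to a series $R$. The operators tend to Laurent series $P(\xi)$, $Q(\xi)$, $D(\xi)$, where $\xi$ marks the change of label. With $s=PQ$, they satisfy
$$\boxed{\begin{aligned}P&=R/\xi+\big[Q^2+P\,U(s)\big]_{\ge0},\\ Q&=\xi+\big[P^2+Q\,U(s)\big]_{\le0},\\ R&=t+R\,[\xi^1]\big(P^2+Q\,U(s)\big).\end{aligned}}\tag{2.4}$$
The brackets $[\cdot]_{\ge0}$ and $[\cdot]_{\le0}$ keep the non-negative and non-positive powers of $\xi$.

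Rescale $\xi$, $P$ and $Q$ by $\sqrt R$. For small $R,t,u$, the first two lines become a contraction on absolutely convergent Laurent series in a fixed annulus around the unit circle. The last line then gives $R=t(1+O(g))$. Uniqueness implies that $P(\xi)=Q(R/\xi)$, and that $Q/\xi$ is a series in $\xi^{-3}$. Moreover $Q=\xi(1+O(\sqrt g))$ uniformly for $|\xi|\ge\sqrt R/2$.

In the limit of large labels, divide (2.3) by $Q^n$ and let $n\to\infty$. This gives $D=Y(Q^3)/Q$, that is,
$$s\,(1-U(s))=Q^3+Y(Q^3).$$
Call this quantity $h$. The right side is $\xi^3+O(1)$ and involves only powers of $\xi^3$. The left side is invariant under $\xi\to R/\xi$. With $w=\xi^3$, $\rho=R^3$ and $H=Q^3$, we conclude that
$$\boxed{h=w+\sigma+\rho/w=H+Y(H),\qquad H(w)\,H(\rho/w)=s^3,}\tag{2.5}$$
where $\sigma=t+O(g^2)$ does not depend on $w$.

## 3. Exact solution

### 3.1. A problem with two cuts

Fix $z$ and $\lambda$, and take $g$ small. All estimates below are locally uniform in $(z,\lambda)$.

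Let $e_1<e_2$ be the numbers $\sigma\mp2\sqrt\rho$, which are positive and of order $g$. By (2.5), $H$ is a holomorphic, non-vanishing function of $h$ outside $I=[e_1,e_2]$.

Next, fix a small $\delta>0$. In $|x|>\delta$, the function $\eta$ has two simple poles, at $1/\lambda$ and $\infty$. On $|x|=\delta$ it is close to $x$. So for $|h|>2\delta$, the equation $\eta(x)=h$ has exactly two roots in $|x|>\delta$.

By Rouché's theorem, $\eta$ has two critical points in this region. They are simple, real, and close to $1/\lambda\pm\sqrt{u/\lambda}$. Their critical values $e_3<e_4$ are close to $1/\lambda$. The two roots are therefore single-valued outside $J=[e_3,e_4]$, and they are exchanged across $J$. Call them $x_0$ and $x_1$, with $x_1\to1/\lambda$ as $h\to\infty$.

For $h$ away from $1/\lambda$, the root $x_1$ is the only one near $1/\lambda$. It thus extends to $|h|\le2\delta$. Set
$$A(h)=\frac{h}{\lambda x_1(h)}.$$
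By (2.2), $A$ is the inverse function of $s\mapsto s(1-U(s))$ near 0.

For large $h$, take $y=H(h)$ in (2.1). The right side, multiplied by $1-\lambda x$, is a quadratic polynomial in $x$ vanishing at $x_0$ and $x_1$. Its leading coefficient is $\lambda H$ and its constant term is $h^2$. Hence $\lambda x_0x_1=h^2/H$, and this persists by analytic continuation.

We have reached the following problem. The function $H$ is holomorphic and non-zero on $\mathbb C\setminus I$, and so is $A/h$ on $\mathbb C\setminus J$. Their boundary values on the two sides of the cuts satisfy
$$\boxed{H_+H_-=A^3\ \text{ on }I,\qquad \lambda A_+A_-=H\ \text{ on }J.}\tag{3.1}$$
Expanding $h=H+Y(H)$ and $h=\eta(x_1)$ at infinity gives
$$H=h-t-\frac Th+O(h^{-2}),\qquad A=h-u+\frac{S+tu-u/\lambda}{h}+O(h^{-2}).\tag{3.2}$$
Finally, $dH/dw>0$ at $w=\sqrt\rho$, and $x_1$ decreases to a simple critical point of $\eta$ as $h\uparrow e_3$. So for small $g$,
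$$H'(h)\to+\infty\ \text{ as }h\downarrow e_2,\qquad A'(h)\to+\infty\ \text{ as }h\uparrow e_3.\tag{3.3}$$

### 3.2. Rational parametrization

Continuation across the cuts in (3.1) generates a finite reflection group, as in the problems studied in [12]. We now exploit this.

Let $e=(e_1,e_2,e_3,e_4)$ be arbitrary, with $0<e_1<e_2<e_3<e_4$. Take six copies of the $h$-sphere. Glue sheets $(1,2)$, $(3,4)$, $(5,6)$ along $J$, and sheets $(2,3)$, $(4,5)$ along $I$. The result is a sphere.

Choose a coordinate $c$ on it as follows. The branch points between sheets 3 and 4 are $c=0$ over $e_4$ and $c=\infty$ over $e_3$. The branch point between sheets 1 and 2 over $e_4$ is $c_4=\sqrt3$. Then $c\to-c$ exchanges sheets $j$ and $7-j$, and $h$ is a real rational function of $c^2$.

Let $c_1,c_2,c_3$ be the positive branch points over $e_1,e_2,e_3$. Let $p_i$ and $q_i$ be the zero and the pole of $h$ on sheet $i$, for $i\le3$. Following the real axis through sheets 3, 2, 1, 2, 3 gives the order
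$$0<q_3<p_3<c_1<p_2<q_2<c_4<q_1<p_1<c_3<c_2.$$
The function $(h-e_4)/(h-e_3)$ has only double zeros and double poles. With $\epsilon=c_3^{-2}\in(0,1/3)$, we therefore have
$$h=e_3-\frac{\Delta}{\chi(c)^2-\chi(q_1)^2},\qquad \chi(c)=\frac{c\,(c^2-3)}{1-\epsilon c^2},\qquad \Delta=(e_4-e_3)\chi(q_1)^2.\tag{3.4}$$
The critical points of $\chi$ are $\pm c_1$ and $\pm c_2$, and
$$\frac{\chi(c_1)^2}{\chi(c_2)^2}=\frac{(e_4-e_1)(e_3-e_2)}{(e_3-e_1)(e_4-e_2)}.$$
The derivative $\partial_\epsilon\log|\chi(c_j)|=c_j^2/(1-\epsilon c_j^2)$ is positive for $j=1$ and negative for $j=2$. So the left side has positive derivative in $\epsilon$, and it tends to 0 with $\epsilon$. All parameters are thus analytic and algebraic in $e$. If $e_3-e_2\to0$ while the cuts stay non-degenerate, then $\epsilon\to0$.

Define
$$\mathcal A(c)=\frac{\Pi(c)}{\Pi(-c)},\qquad \Pi(c)=(c-p_1)(c+p_2)(c-p_3)^2(c+q_1)(c+q_3),\tag{3.5}$$
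and let $\mathcal A_j(h)$ be its restriction to sheet $j$.

Suppose that $(A,H)$ solves (3.1) with the stated behaviour at infinity. Then $\lambda^2A$, $\lambda H/A$, $\lambda A^2/H$ and their inverses glue into a meromorphic function on the six sheets. It has the same zeros and poles as $\mathcal A$, and equals 1 at $c=\infty$. Hence
$$A=\mathcal A_1/\lambda^2,\qquad H=\mathcal A_1\mathcal A_2/\lambda^3.$$

Conversely, $\{p_1,-p_2,-p_3\}$ and $\{q_1,-q_2,-q_3\}$ are fibres of $\chi$. On these fibres and their opposites, the orders of $\mathcal A$ add up to zero. The product of $\mathcal A$ over a fibre is therefore constant. Evaluating it at $\chi=0$ gives
$$\prod_{\chi(c)=\text{const}}\mathcal A(c)=1.\tag{3.6}$$
The sign of $\chi$ changes only across $J$, so (3.6) means $\mathcal A_1=\mathcal A_2\mathcal A_3$.

For any $e$, we may now define $\Phi(e)=(t,u,\lambda,\mu)$ by the expansions
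$$\log\mathcal A_1=\log(\mu h)-\frac uh+\cdots,\qquad \log\mathcal A_2=\log\lambda+\frac{u-t}h+\cdots.\tag{3.7}$$
The functions $A$ and $H$ above solve (3.1) when $\mu=\lambda^2$.

### 3.3. Variation of the branch points

Let $\Lambda=\mathcal A'/\mathcal A$, and write $\log\mathcal A=-\sum_{m\text{ odd}}k_mc^{-m}$ at infinity. Expanding (3.6) at $\chi=\infty$ and at $\chi=0$ gives
$$\Lambda(c_3)=\frac{\epsilon k_1}{1-3\epsilon},\qquad \Lambda(c_4)=\frac{\Lambda(0)}{1-3\epsilon}.\tag{3.8}$$
Call $e$ *subcritical* if $\Lambda(c_2)<0<\Lambda(c_3)$. By (3.3), the combinatorial solution is subcritical for small $g$.

We can locate all the zeros of $\Lambda$. It is even, with five pairs of simple poles. Its numerator is thus $M(c^2)$, for a polynomial $M$ of degree at most 4. Two zeros of $M$ always exist.

- One lies in $(p_2^2,q_1^2)$, because $\mathcal A$ is positive between its poles $p_2$ and $q_1$.
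- One is negative. Indeed $\Pi$ has three positive and three negative roots, so a continuous argument of $\mathcal A(iy)$ vanishes at both $y=0$ and $y=\infty$. Rolle's theorem applies.

If $e$ is subcritical, then $k_1>0$ by (3.8). The two remaining zeros of $M$ then lie in $(c_3^2,c_2^2)$ and $(c_2^2,\infty)$. In particular, $\Lambda$ vanishes at none of the $c_j$.

We now use a variational formula of Rauch type (see [13]). Move $e$ so that $\lambda$ and $\mu$ stay fixed to first order, and denote the derivative by $\partial$ or by a dot. Consider the differential
$$\partial\log\mathcal A\big|_h\,dh=\partial\log\mathcal A\big|_c\,dh-\partial h\big|_c\,d\log\mathcal A=:f(c)\,dc.\tag{3.9}$$
The middle expression shows that it is regular at the branch points, and the left one that it is regular at $\pm p_i$. By (3.7) and $\mathcal A_3=\mathcal A_1/\mathcal A_2$, it has simple poles at $\pm q_i$ with known residues. Hence
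$$f=\dot t\,(\phi_2-\phi_3)+\dot u\,(\phi_1-\phi_2+2\phi_3),\qquad \phi_i=\frac{2q_i}{c^2-q_i^2}.$$
Evaluating (3.9) at $c_j$ gives
$$\boxed{\Lambda(c_j)\,\dot e_j=-f(c_j),\qquad j=1,2,3,4.}\tag{3.10}$$

In particular, $d\Phi$ is injective at subcritical points. The equation $\Phi(e)=(t,u,\lambda,\lambda^2)$ therefore defines $e$ locally as an analytic and algebraic function. By (3.2), $S$ and $T$ are algebraic in $(t,u,\lambda)$. This proves (i).

From now on the dot is $d/dg$, so $\dot t=1$ and $\dot u=z$. For $c>q_1$ we have $\phi_1>\phi_2>\phi_3>0$. Thus $f>0$ there, and $f\sim f_\infty c^{-2}$ with $f_\infty>0$. By (3.10), $\dot e_2>0>\dot e_3$: the two cuts move towards each other.

We shall also need $\partial_g^2\log\mathcal A|_h\,dh=f_2(c)\,dc$. This differential is regular at $\pm p_i$, and also at $\pm q_i$ because $t$ and $u$ are linear in $g$. Near a branch point over $e_j$, expand in powers of $(h-e_j)^{1/2}$. We find a double pole without residue, with the same leading term as $\dot e_jf\,dc/(2(h-e_j))$. Hence
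$$f_2(c)=-\frac{\dot e_3f_\infty}{2\Delta\epsilon^2}+\sum_b\frac{\dot e_{j(b)}\,f(b)}{h''(b)\,(c-b)^2}.\tag{3.11}$$
Here $b$ runs over $0,\pm c_1,\dots,\pm c_4$, and $e_{j(b)}=h(b)$. The first term comes from $c=\infty$. Since $h''(c_2)>0>h''(c_3)$, all terms containing $\dot e_2$ or $\dot e_3$ are positive.

Finally, comparison with (3.2) at $c=q_1$ gives
$$S''(g)=z^2-2z+\big|\operatorname{Res}_{q_1}h\big|\,f_2(q_1).\tag{3.12}$$

## 4. Application to the critical behaviour

### 4.1. Following the solution

Let $(0,g_c)$ be the largest interval on which $e(g)$ continues as a subcritical solution. We shall see that $S''$ diverges at $g_c$. By Pringsheim's theorem, $g_c$ is then the radius of convergence of $S$, and by appendix B that of $Z$.

We first show that the cuts do not degenerate. The quantity $\rho=(e_2-e_1)^2/16$ and the Taylor coefficients of $\log(A/h)=-\log(1-U(A))$ at $h=0$ are analytic on $(0,g_c)$. Near $g=0$, they are power series in $g$ with non-negative coefficients. By Pringsheim's theorem, these series converge on the whole interval. So these Taylor coefficients stay non-negative, and $\rho\ge g^3$.

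Write $w=\sqrt\rho\,\omega$ and $h=\frac{\sqrt\rho}{r}(1+r\omega)(1+r/\omega)$, with $0<r<1$. On $I$, that is for $|\omega|=1$, we have
$$\log(A/h)=a_0+\sum_{j\ge1}a_j(\omega^j+\omega^{-j}),\qquad a_j\ge0.$$
The function $\log(H/w)$ is holomorphic for $|\omega|>1$ and vanishes at infinity. So (3.1) says that $\frac13\log\rho$ is the mean of $\log A$ over the circle, and that
$$\log\frac Hw=3\log\Big(1+\frac r\omega\Big)+3\sum_{j\ge1}a_j\omega^{-j}.\tag{4.1}$$
As $A$ increases on $I$, the first fact gives
$$g\le A(e_2).\tag{4.2}$$

The condition $\Lambda(c_2)<0$ means that $dH/dw>0$ at $\omega=1$. By (4.1), it reads
$$\frac{3r}{1+r}+3\sum_jja_j<1.$$
Hence $r<1/2$, that is, $e_1>e_2/9$. It also follows from (4.1) that $H$ increases on $(e_2,\infty)$, and that $H\le10w\le10h$ there.

On $J$, write $h=\sigma'+2r'\cos\theta$, where $4r'=e_4-e_3$. The function $\log(A/h)$ is holomorphic outside $J$ and behaves as $-u/h$ at infinity. Its real part on $J$ is $\frac12\log(H/\lambda h^2)$. Its first two Fourier coefficients give
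$$\int_0^\pi\log\frac{H}{\lambda h^2}\,d\theta=0,\qquad u=\frac{r'}{\pi}\int_0^\pi\cos\theta\,\log\frac{h^2}{H}\,d\theta.$$
The mean of $\log h$ is at least $\log(e_4/4)$, so the first identity gives $e_4\le40/\lambda$. Since $H$ increases, the second gives $u\le2r'^2/e_3$.

These bounds and $\rho\ge g^3$ show that $g_c$ is finite. The bounded algebraic functions $e_j(g)$ have limits at $g_c$, and these satisfy
$$0<e_1<e_2\le e_3<e_4.$$

In the limit, two zeros of $M$ remain in $[c_3^2,\infty]$, where a drop of degree counts as a zero at infinity. The other two are those that always exist. So $\Lambda(c_1)$ and $\Lambda(0)$ remain non-zero, and so does $\Lambda(c_4)$ by (3.8). Therefore $\dot e_1$ and $\dot e_4$ stay bounded.

A subcritical limit would allow further continuation. Three cases remain:

- **(a)** $e_2<e_3$ and $\Lambda(c_2)=0$;
- **(b)** $e_2<e_3$ and $\Lambda(c_3)=0$;
- **(c)** $e_2=e_3$.

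They are mutually exclusive. In case (b), $k_1=0$ by (3.8), so $M$ has degree 3. Its three zeros are accounted for, and $\Lambda(c_2)\neq0$.

### 4.2. Generic singularities

Take $j=2$ in case (a) and $j=3$ in case (b). Use $e_j$ as the independent variable in (3.10). Then
$$\frac{dg}{de_j}=-\frac{\Lambda(c_j)}{f(c_j)},$$
and the system is analytic at the limit point, because $f(c_j)>0$.

Near $c_j$, use the local parameter $\zeta=\sqrt{\pm(h-e_j)}$. Write the odd part of $\log\mathcal A$ as $m_1\zeta+m_3\zeta^3+\cdots$. The coefficient $m_1$ is a non-zero multiple of $\Lambda(c_j)$.

We claim that $m_3\ne0$ at the limit.

- In case (a), the odd part is that of $\log H$. By (4.1), its third derivative in $\log\omega$ at $\omega=1$ is
$$-3\,\frac{r(1-r)}{(1+r)^3}-3\sum_ll^3a_l<0.$$
- In case (b), the odd part is $\pm\frac12\log(\mathcal A_1/\mathcal A_2)=\pm\frac12\log\mathcal A_3$. It has order exactly 3, since $k_1=0$ and $M$ has degree 3.

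Now differentiate $\log\mathcal A$ along the solution, with respect to $e_j$ and at fixed $h$. By (3.9), the result is proportional to $dg/de_j$, so it vanishes at the limit. Its coefficient of $\zeta$ gives $dm_1/de_j=\pm\frac32m_3\neq0$.

The trajectory therefore crosses $\{\Lambda(c_j)=0\}$ transversally, and $|\dot e_j|\asymp(g_c-g)^{-1/2}$. By (3.11) and (3.12),
$$S''(g)\asymp(g_c-g)^{-1/2}.\tag{4.3}$$
Solutions of differential equations depend analytically on parameters. So transversality also shows that (a) and (b) hold on open sets of $(z,\lambda)$, and that $g_c$ is analytic on these sets.

### 4.3. The Potts singularity

In case (c), $\epsilon\to0$ and $c_2\sim\sqrt{3/\epsilon}$. The points $p_i,q_i,c_1,c_4$ have distinct positive limits, and $\Delta$ has a positive limit. Two zeros of $M$ go to infinity. So in the limit
$$k_1=k_3=0,\qquad k_5\ne0.$$
Appendix A shows that $\epsilon=k_1=0$ forces (1.1) and (1.2). Case (c) can thus occur only on $\Gamma$.

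Expand $\Lambda=k_1c^{-2}+3k_3c^{-4}+5k_5c^{-6}+\cdots$ in the first identity (3.8). This gives
$$3k_3+5k_5\epsilon=\frac{3k_1}{1-3\epsilon}+O(\epsilon^2).$$
The inequality $\Lambda(c_2)<0$ then reads $k_1(1+O(\epsilon))+O(\epsilon^2)<0$. Since $k_1>0$, we obtain
$$k_1=O(\epsilon^2),\qquad k_3=-\tfrac53k_5\epsilon+O(\epsilon^2).$$

Take $\epsilon$ as the variable along the solution. By algebraicity, all quantities have convergent Puiseux expansions in $\epsilon$, which we may differentiate term by term. Put $c=1/(v\sqrt\epsilon)$. Then (3.4) gives
$$h=e_3-\Delta\epsilon^3(v^3-v)^2\,(1+O(\epsilon)),\qquad e_3-e_2\sim\tfrac4{27}\Delta\epsilon^3.\tag{4.4}$$
The common limit $e^*$ of $e_2$ and $e_3$ lies between them. So there are constants $\nu$ and $\kappa$ such that
$$h-e^*=-\Delta\epsilon^3\big(X(v)+o(1)\big),\qquad \log\mathcal A=-k_5\epsilon^{5/2}\big(L(v)+o(1)\big),$$
where
$$X=(v^3-v)^2-\nu,\qquad L=v^5-\tfrac53v^3+\kappa v.$$
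The error terms are analytic in $v$ and in a root of $\epsilon$.

Formula (3.9) remains true with $v$ held fixed in place of $c$. It becomes
$$\Delta k_5\,\epsilon^{9/2}\Big(\tfrac52LX'-3XL'+o(1)\Big)=-\frac{dg}{d\epsilon}\,f_\infty\,\epsilon^{1/2}\,(1+o(1)).$$
The polynomial $\frac52LX'-3XL'$ is not zero. Otherwise $L^6$ would be proportional to $X^5$, and $L$ would be the fifth power of a linear polynomial, which it is not. Therefore
$$|dg/d\epsilon|\asymp\epsilon^4,\qquad g_c-g\asymp\epsilon^5,\qquad \dot e_2-\dot e_3\asymp\epsilon^{-2}.$$

For $j=2,3$ we have $f(c_j)\asymp\epsilon$. We also have $c_j^2|h''(c_j)|\asymp\epsilon^3$, because $X$ has non-degenerate critical points at $v=1/\sqrt3$ and $v=1$. The terms of (3.11) containing $\dot e_2$ or $\dot e_3$ are positive, so their sum at $q_1$ is of order $\epsilon^{-2}(\dot e_2-\dot e_3)$. The other terms are bounded. We conclude that
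$$S''(g)\asymp\epsilon^{-4}\asymp(g_c-g)^{-4/5}.\tag{4.5}$$

### 4.4. Phase diagram

It remains to show that case (c) does occur on $\Gamma$. We first show that both (a) and (b) occur.

*Case (b) requires $\lambda>1$.* Here $k_1=0$, so the odd polynomial $\Pi(c)-\Pi(-c)$ has degree at most 3. Hence $\mathcal A=1$ has at most one positive solution.

On $(c_3,\infty)$, the function $\Lambda$ has no zero and is negative at $c_2$. So $\mathcal A$ decreases to 1 there, and $\mathcal A(c_3)>1$. Since $\mathcal A(p_1)=0$, the positive solution lies in $(p_1,c_3)$. On $(p_2,q_1)$, the function $\mathcal A$ tends to $+\infty$ at both ends and never equals 1. Thus $\lambda=\mathcal A(q_2)>1$.

*Case (a) requires $\lambda<8(1+z)$.* The product $\mathcal A_2\mathcal A_3=\lambda^2A$ has positive derivative at $e_2$, and $m_1=0$. So $c_2$ is a strict local minimum of $\mathcal A$.

As $\Lambda(c_3)>0$, the last zero of $M$ lies in $(c_3^2,c_2^2)$. Hence $\mathcal A$ increases to 1 on $(c_2,\infty)$. By (4.2),
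$$\lambda^2g_c\le\lambda^2A(e_2)=\mathcal A(c_2)^2<1.$$
On the other hand, there are at most $8^n$ rooted Eulerian triangulations with $n$ black faces [15], and they have $n+2$ vertices. For $\lambda\ge1$, this gives $g_c\ge1/(8(1+z)\lambda)$. The claim follows.

By appendix A, the complement of $\Gamma$ has two connected components, $\{\lambda<\lambda_c(z)\}$ and $\{\lambda>\lambda_c(z)\}$. Each is covered by the disjoint open sets (a) and (b), so it is contained in one of them. The first contains all points with $\lambda\le1$, and is of type (a). The second contains points with $\lambda\ge8(1+z)$, and is of type (b).

A point of $\Gamma$ is a limit of points of both types. By openness it has neither type, so it is of type (c). Together with (4.3), (4.5) and appendix B, this proves (ii).

### 4.5. Forbidding particles on bivalent vertices

Call a configuration *restricted* if no bivalent vertex is occupied. Let $\tilde T$ be the analogue of $T$ for restricted configurations with $\lambda=1$.

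In a general configuration, bivalent particles are bivalent flowers. Collapsing each chain of them into one edge gives
$$T(g)=\sum g^nz^m\lambda^a\beta(g)^E,\qquad \beta(g)=\frac1{1-\lambda zg}.$$
The sum runs over restricted configurations rooted in a black face without particle. Such a configuration has $n$ vertices, $m$ particles, $a$ black faces with a particle, and $E=3(n-2)-2a$ edges with both ends empty.

Given $\tilde g_0>0$, set $\beta_0=1+z\tilde g_0$, $\lambda=\beta_0^2$ and $g_0=\tilde g_0\beta_0^{-3}$. Then $\beta(g_0)=\beta_0$, and the general term at $g=g_0$ is $\beta_0^{-6}\tilde g_0^nz^m$. In particular $\tilde T$ is algebraic.

Since $0\le E\le3n$, the logarithmic derivative in $g$ of each term is of order $n$ near $g_0$. Its second derivative is of order $n^2$ times the term itself. Hence $\tilde g_0$ is the radius of convergence of $\tilde T$ exactly when $g_0=g_c(z,\lambda)$. In that case, $\tilde T''$ and $T''$ diverge with the same exponent.

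By appendix B, the restricted model therefore has exponent $11/5$ exactly when $z$ comes from a point of $\Gamma$ satisfying
$$\lambda\,(1-\lambda zg_c)^2=1.$$
It has exponent $5/2$ otherwise. On $\Gamma$,
$$\lambda zg_c=\frac{2(d-1)^4(d^3+4d^2+45d+90)}{d(3+d)(5-d)^3(5+d)^2},$$
which equals 0 at $d=1$ and 1 at $d=3$. So $\lambda(1-\lambda zg_c)^2$ is a rational function of $d$, equal to $4/3$ at $d=1$ and to 0 at $d=3$. It takes the value 1 at a finite non-empty set of points of $(1,3)$. This proves (iii). Numerically, one solution is $d\approx2.91$, that is, $z\approx160$.

## 5. Conclusion

Hard hexagons on Eulerian triangulations are exactly solvable, and they have the critical exponent predicted by three-colourability. The blocked edges supply the relation on the cut $I$. The failure of the connectivity constraint supplies the second cut $J$, through sums over nested regions similar to the gasket decompositions of loop models [10]. The Potts point is where these two cuts meet.

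We interpret the regions $\lambda<\lambda_c$ and $\lambda>\lambda_c$ as the fluid and the crystal. We have not proved that one colour class is preferred in the second region, which would require colour-dependent activities. We have also not treated triangulations without multiple edges, although a substitution like that of section 4.5 should apply to them.

## Appendix A. Computation of the critical line

At $\epsilon=0$, the fibres $\{p_1,-p_2,-p_3\}$ and $\{q_1,-q_2,-q_3\}$ are the roots of two cubics that differ only by a constant and have no quadratic term. Hence
$$p_1=p_2+p_3,\qquad q_1=q_2+q_3,\qquad p_1p_2+p_3^2=q_1q_3+q_2^2.$$
The condition $k_1=2(p_1-p_2+2p_3-q_1-q_3)=0$ becomes $q_1+q_3=3p_3$.

Rescale $c$ so that $p_3=1$, and set $d=q_2$. Then $q_1=(3+d)/2$, $q_3=(3-d)/2$ and $p_1p_2=(3d^2+5)/4$. The order $0<q_3<p_3$ gives $1<d<3$. We find
$$\Pi(c)=(c-1)^2\Big(c^2-c-\frac{3d^2+5}4\Big)\Big(c^2+3c+\frac{9-d^2}4\Big),\qquad \Pi(c)-\Pi(-c)=-\frac34(d^2-1)^2c.$$
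The relation $\lambda=\mathcal A(d)$ gives the first formula in (1.1).

Next, $h=e_3\prod_i(c^2-p_i^2)/(c^2-q_i^2)$. The condition $\mathcal A\sim\lambda^2h$ at $q_1$ gives
$$e_3=\frac{108\,(3-d)^3}{(5-d)^4(5+d)}.$$
By (3.7), $u=-\operatorname{Res}_{q_1}(h\Lambda)$ and $u-t=\operatorname{Res}_{q_2}(h\Lambda)$, where
$$h\Lambda=\frac34\,e_3(d^2-1)^2\;\frac{5c^4-(3d^2+10)c^2-\frac1{16}(3d^2+5)(9-d^2)}{(c^2-d^2)(c^2-q_1^2)^2(c^2-q_3^2)^2}.$$
The residues are
$$u=e_3\,\frac{(d-1)^4(d^3+4d^2+45d+90)}{54\,d\,(9-d^2)^2},\qquad u-t=e_3\,\frac{2(35d^4-182d^2-45)}{27\,d\,(9-d^2)^2}.$$
Subtracting gives $t=e_3N(d)/(54\,d\,(3+d)^2)$. This yields $z=u/t$ in (1.1) and $g_c=t$ in (1.2).

On $(1,3)$, $\lambda$ increases from $4/3$ to $\infty$. Moreover
$$\frac{N'}N<\frac5d<\frac4{d-1}+\frac2{3-d},$$
so $z$ increases from 0 to $\infty$. Hence $\Gamma$ is a graph over $z>0$.

The value $z=1$ corresponds to $d^2=(91+8\sqrt{154})/35$. As a check, $d\to1$ gives $z\to0$ and $g_c\to1/8$, the radius of convergence for Eulerian triangulations without particles.

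## Appendix B. From singularities to coefficients

Every black face has an edge with both ends empty. Double such an edge of the root black face, insert a bivalent vertex between the two copies, and re-root at the edge leaving the new vertex. This operation is at most three-to-one. The new vertex may be occupied or empty, so the coefficients satisfy
$$\tfrac13z\lambda Z_n\le S_{n+1}\le Z_{n+1},\qquad \tfrac13Z_n\le T_{n+1}\le Z_{n+1}.$$
The second pair of inequalities also holds for restricted configurations.

Suppose that $S''(g)\asymp(g_c-g)^{-\theta}$ with $0<\theta<1$. Since $|S''(g)|\le S''(|g|)$, no singularity on $|g|=g_c$ is stronger than the one at $g_c$. The transfer theorem for algebraic functions [14, section VII.7] then gives
$$S_n\,g_c^n\,n^{3-\theta}=C_0+\sum_jC_j\omega_j^n+o(1).$$
Here $C_0>0$, the sum is finite, and the $\omega_j\ne1$ have modulus one. This proves the upper bound on $S_n$.

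For the lower bound, the average of the oscillating sum over $\ell$ consecutive integers tends to zero as $\ell\to\infty$, uniformly in the starting point. So for some fixed $\ell$, every sufficiently distant window of length $\ell$ contains an index at which the left side exceeds $C_0/2$. The inequality $S_{n+1}\ge\frac13z\lambda S_n$ extends the lower bound to all large $n$.

Thus $S_n$, $T_n$ and $Z_n$ are all of order $g_c^{-n}n^{\theta-3}$. The same proof applies to $\tilde T$. The values $\theta=1/2$ and $\theta=4/5$ give the exponents $5/2$ and $11/5$.
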